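\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H^n}
\newcommand{\Sp}{\mathbb S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Conformal fractional powers of complex order]{Sharp Hardy--Littlewood--Sobolev inequalities for conformal fractional powers of complex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sharp Hardy--Littlewood--Sobolev inequalities of Lieb on $\R^n$ and of Frank and Lieb on the Heisenberg group $\Ha$ to complex orders $s$, for which the kernels oscillate. We find the best constant and all extremals when $s$ lies in an explicit region, whose width and height are proportional to $n$ for large $n$. In every dimension we do the same near each admissible real order. The constant is the modulus of the analytic continuation of the classical one. We also show that the extremals lose their stability exactly on the circle $|s|=n$, respectively $|s|=n+1$, and that the inequality is false beyond it. For large $n$ this circle corresponds to Beckner's sharp Hausdorff--Young inequality.
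\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Best constants are known for only a handful of the integral inequalities of harmonic analysis. The fractional integral inequality of Hardy, Littlewood and Sobolev is among them, and the sharp Sobolev, logarithmic Sobolev and Onofri inequalities can all be deduced from its sharp form. That form is due to Lieb \cite{L1}. For $0<s<n$ and $p=2n/(n+s)$ it reads
\begin{equation}\label{lieb}
\left|\iint_{\R^n\times\R^n}\frac{f(x)g(y)}{|x-y|^{n-s}}\,dx\,dy\right|\le C(s)\|f\|_p\|g\|_p,
\end{equation}
where
\[
C(s)=\pi^{\frac{n-s}2}\frac{\Gamma(\frac s2)}{\Gamma(\frac{n+s}2)}\left(\frac{\Gamma(n)}{\Gamma(\frac n2)}\right)^{s/n}.
\]
The extremals come from $f_s(x)=(1+|x|^2)^{-(n+s)/2}$ by translation and dilation. Other proofs were given in \cite{CL,FL2}.

On the Heisenberg group $\Ha=\C^n\times\R$ we use the product $(z,t)(z',t')=(z+z',t+t'+2\im z\cdot\overline{z'})$ and the norm $|(z,t)|=(|z|^4+t^2)^{1/4}$. Extending the work of Jerison and Lee \cite{JL}, Frank and Lieb \cite{FL} proved that, for $0<s<n+1$ and $p=(2n+2)/(n+1+s)$,
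\begin{equation}\label{fl}
\left|\iint_{\Ha\times\Ha}\frac{f(x)g(y)}{|y^{-1}x|^{2n+2-2s}}\,dx\,dy\right|\le C(s)\|f\|_p\|g\|_p,
\end{equation}
where now
\[
C(s)=\left(\frac{\pi^{n+1}}{2^{n-1}n!}\right)^{1-\frac s{n+1}}\frac{n!\,\Gamma(s)}{\Gamma(\frac{n+1+s}2)^2}.
\]
The extremals come from $f_s(z,t)=((1+|z|^2)^2+t^2)^{-(n+1+s)/2}$. The kernel in \eqref{fl} is a multiple of the kernel of $\mathcal L_{-s}$, the conformally invariant fractional power of the sublaplacian. Hardy inequalities for these powers were obtained by Roncal and Thangavelu \cite{RT}. The Schr\"odinger representation turns them into fractional powers of the Hermite and Ornstein--Uhlenbeck operators. Ganguly, Manna and Thangavelu \cite{GMT} studied those and raised the question of best constants. For other groups of Heisenberg type see \cite{CLZ,Y}.

All these results concern real $s$. The operators, however, form analytic families, and their conformal invariance survives when $s$ is complex. In Gauss space the passage to a complex parameter is a substantial step. It leads from Nelson's hypercontractivity \cite{N} to Beckner's sharp Hausdorff--Young inequality \cite{B1} and to the complex hypercontractivity of Weissler and Epperson \cite{W,E}; see also \cite{L2}. Our purpose is to take this step for \eqref{lieb} and \eqref{fl}. We know of no earlier determination of their best constants for a non-real order.

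We treat both cases together, putting $h=n$ for $\R^n$ and $h=n+1$ for $\Ha$. Throughout,
\[
s=\sigma+i\tau,\qquad 0<\sigma<h,\qquad p=\frac{2h}{h+\sigma},\qquad q=\frac{2h}{h-\sigma}.
\]
The formulas above define $C(s)$ and $f_s$ for such $s$. Let $I_s(f,g)$ be the double integral in \eqref{lieb} or \eqref{fl}; it is bilinear, with no complex conjugation. We say that \emph{the sharp inequality holds at $s$} if
\begin{equation}\label{main}
|I_s(f,g)|\le |C(s)|\,\|f\|_p\|g\|_p
\end{equation}
for all complex valued $f,g\in L^p$, and if equality with $f,g\ne0$ occurs precisely when both are constant multiples of one and the same translate and dilate of $f_s$. Our main result is the following.

\begin{thm}[Sharp inequality of complex order]\label{t1}
Let $\mathcal R$ be the set of $s$ with $\sigma>0$ such that
\begin{align}
(n-2)\sigma-|s|^2&>\frac\sigma n\,|s|\,|n-2-s| &&\text{in the case of }\R^n,\ n\ge3,\label{RE}\\
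\sigma(n^2-1-2\sigma-2\sigma^2)&>2(n+\sigma)\tau^2 &&\text{in the case of }\Ha,\ n\ge2.\label{RH}
\end{align}
Then the sharp inequality holds at every $s\in\mathcal R$.
\end{thm}

The set $\mathcal R$ is not a thin neighbourhood of the real axis. In the Euclidean case it contains the interval $(0,n-2)$, and it contains $s=n(\frac12+iy)$ whenever $y^2<1/12$ and $n$ is large. Taking absolute values inside the integral gives the constant $C(\sigma)$, and in that case
\[
\frac{C(\sigma)}{|C(s)|}=\prod_{k\ge0}\left(\frac{1+\tau^2/(\sigma+2k)^2}{1+\tau^2/(n+\sigma+2k)^2}\right)^{1/2}.
\]
At the points just mentioned, with $y\ne0$, this ratio is exponentially large in $n$. Theorem \ref{t1} determines the gain from cancellation exactly.

The remaining real orders and the low dimensions are covered by a qualitative result.

\begin{thm}\label{t2}
Let $n\ge1$. On both $\R^n$ and $\Ha$, the sharp inequality holds at every point of an open subset of $\C$ containing the interval $(0,h)$.
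\end{thm}

Some restriction on $\tau$ is necessary, and the threshold for stability is very simple.

\begin{thm}[Loss of stability]\label{t3}
Let $n\ge1$, and consider the quotient $|I_s(f,g)|/(\|f\|_p\|g\|_p)$ on $\R^n$ or $\Ha$.
\begin{enumerate}
\item If $|s|\le h$, its second variation at $(f_s,f_s)$ is non-positive. If $|s|<h$, the second variation vanishes only in the directions given by constant multiples, translations and dilations.
\item If $|s|>h$, then $(f_s,f_s)$ is not a local maximiser, and \eqref{main} is false.
\end{enumerate}
\end{thm}

We conjecture that \eqref{main} holds on the whole half disc $|s|\le h$, $\sigma>0$. We have not proved this: a gap remains between the sets in Theorems \ref{t1} and \ref{t2} and the circle $|s|=h$. Section \ref{s6} shows that the conjecture would contain both Lieb's inequality and Beckner's inequality.

Theorems \ref{t1} and \ref{t2} can be restated as formulas for operator norms. We normalise $\mathcal L_{-s}$ as in \cite[Section 4.1]{FL}, so that it is convolution with
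\[
2^{n-s-1}\pi^{-n-1}\,\Gamma\big(\tfrac{n+1-s}2\big)^2\,\Gamma(s)^{-1}\,|x|^{2s-2n-2}.
\]
Multiplying $C(s)$ by the constant in this kernel, or in the Riesz kernel, gives the following.

\begin{cor}
For $s$ as in Theorem \ref{t1} or Theorem \ref{t2},
\begin{align*}
\|(-\Delta)^{-s/2}\|_{L^p(\R^n)\to L^q(\R^n)}&=|S^n|^{-\sigma/n}\left|\frac{\Gamma(\frac{n-s}2)}{\Gamma(\frac{n+s}2)}\right|,\\
\|\mathcal L_{-s}\|_{L^p(\Ha)\to L^q(\Ha)}&=\big(2|S^{2n+1}|\big)^{-\sigma/(n+1)}\left|\frac{\Gamma(\frac{n+1-s}2)}{\Gamma(\frac{n+1+s}2)}\right|^2 .
\end{align*}
\end{cor}

For non-real $s$, rearrangement is unavailable. The kernel is not positive definite, so we cannot assume $f=g$, and the extremals carry a phase. From Frank and Lieb \cite{FL,FL2} we take the idea, going back to Hersch \cite{H} and to Chang and Yang \cite{CY}, of testing the second variation with the coordinate functions of the sphere. From Hang and Wang \cite{HW} we take the approximation by subcritical exponents. Those authors conclude by using the positivity of a quadratic form, and this is the step we replace. We show that the quantity produced by the second variation is governed by the resolvent of a second order operator with complex coefficients, and we estimate it in $L^q$ instead of $L^2$. The pointwise inequality used for this is the one behind $L^q$-dissipativity \cite{LP,CM,CD}.

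The paper is organised as follows. In Section \ref{s2} we pass to the sphere and derive the resolvent equation. Section \ref{s3} contains the second variation inequality. Theorem \ref{t1} is proved in Section \ref{s4} and Theorem \ref{t2} in Section \ref{s5}. In Section \ref{s6} we prove Theorem \ref{t3} and discuss the Ornstein--Uhlenbeck limit.

\section{Fractional powers of complex order on the sphere}\label{s2}

\subsection{The operators $T_s$}
Let $\Sp=S^n\subset\R^{n+1}$ in the Euclidean case and $\Sp=S^{2n+1}\subset\C^{n+1}$ in the Heisenberg case. From now on all integrals and norms refer to the uniform probability measure on $\Sp$. We write $x\cdot y$ for the real scalar product and $\langle x,y\rangle=\sum x_a\overline{y_a}$, so that $x\cdot y=\re\langle x,y\rangle$. In the two cases, respectively, let
\[
d(x,y)=1-x\cdot y,\qquad d(x,y)=|1-\langle x,y\rangle|^2 .
\]
Put
\[
\alpha=\frac{h+s}2,\qquad \beta=\frac{h-s}2,\qquad \kappa=\frac\beta\alpha .
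\]
Then $p\re\alpha=h$ and $1-2/q=\sigma/h$. The function $d(x,\cdot)^{-b}$ is integrable when $\re b<h/2$. We let $T_s$ be the integral operator with the symmetric kernel
\[
T_s(x,y)=A(s)^{-1}d(x,y)^{-\beta},\qquad A(s)=\int d(x,y)^{-\beta}\,dy .
\]
Formulas \eqref{FH} and \eqref{FHC} below show that $A(s)\ne0$. Thus $T_s1=1$.

We recall some standard facts; see \cite{L1,FL,FL2}. A conformal, respectively CR, automorphism $\gamma$ of $\Sp$ with Jacobian $J_\gamma$ satisfies
\[
d(\gamma x,\gamma y)=J_\gamma(x)^{1/h}J_\gamma(y)^{1/h}d(x,y).
\]
Hence, with $f^\gamma=J_\gamma^{\alpha/h}\,f\circ\gamma$,
\begin{equation}\label{inv}
\int g^\gamma\,T_sf^\gamma=\int g\,T_sf,\qquad \|f^\gamma\|_p=\|f\|_p .
\end{equation}
For each unit vector $\omega$ there is a smooth curve $\gamma_t$ through the identity with $J_{\gamma_t}(x)=1+t\,\omega\cdot x+O(t^2)$. By Hersch's lemma, for every integrable $\phi\ge0$ there is $\gamma$ such that $\int J_\gamma(x)\phi(\gamma x)\,x\,dx=0$.

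The stereographic projection and the Cayley transform obey the same transformation rule. They carry $I_s$ to a constant multiple of $\int g\,T_sf$. They also carry the translates and dilates of $f_s$ to multiples of the functions $J_\gamma^{\alpha/h}$. The function $I_s(f_s,f_s)(\int f_h)^{-1-s/h}$, with integrals over $\R^n$ or $\Ha$, is holomorphic in $s$ and equals $C(s)$ for real $s$. It follows that $|I_s(f_s,f_s)|=|C(s)|\|f_s\|_p^2$. Therefore the sharp inequality at $s$ is equivalent to
\begin{equation}\label{sph}
\Big|\int g\,T_sf\Big|\le\|f\|_p\|g\|_p,
\end{equation}
with equality only when $f$ and $g$ are multiples of the same $J_\gamma^{\alpha/h}$. For real $s$, this is \eqref{lieb} or \eqref{fl}. In particular $T_s:L^p\to L^q$ is bounded for every $s$.

\subsection{A resolvent equation}
Let $W_+$ and $W_-$ be the operators with kernels
\[
\frac\alpha s\big(1-\langle x,y\rangle\big)T_s(x,y)\qquad\text{and}\qquad\frac\alpha s\big(1-\langle y,x\rangle\big)T_s(x,y).
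\]
They coincide in the Euclidean case. Their average $W$ has kernel $\frac\alpha s(1-x\cdot y)T_s(x,y)$.

Let $\mathcal H_\ell$ denote the spherical harmonics of degree $\ell$ on $S^n$, and $\mathcal H_{j,k}$ those of bidegree $(j,k)$ on $S^{2n+1}$. Set
\[
b(j,k)=\frac{\beta-1}{\beta-1+j}\cdot\frac{\alpha}{\alpha+k},
\]
where the first factor is read as $1$ when $j=0$.

\begin{lem}\label{eig}
The operator $T_s$ acts on $\mathcal H_\ell$ and on $\mathcal H_{j,k}$ by the scalars
\[
\frac{(\beta)_\ell}{(\alpha)_\ell}\qquad\text{and}\qquad\frac{(\beta)_j(\beta)_k}{(\alpha)_j(\alpha)_k}.
\]
Moreover $W_\pm=B_\pm T_s$, where $B_\pm=b(\ell,\ell)$ on $\mathcal H_\ell$, while $B_+=b(j,k)$ and $B_-=b(k,j)$ on $\mathcal H_{j,k}$.
\end{lem}

\begin{proof}
By the Funk--Hecke formula (see \cite{B2,FL2}) and analytic continuation, the kernel $(1-x\cdot y)^{-a}$ with $\re a<n/2$ acts on $\mathcal H_\ell$ by
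\begin{equation}\label{FH}
\frac{2^{n-1-a}\,\Gamma(\frac{n+1}2)\,\Gamma(\frac n2-a)\,(a)_\ell}{\sqrt\pi\,\Gamma(n-a+\ell)}.
\end{equation}
Taking $a=\beta$ and $a=\beta-1$ gives the Euclidean statement.

On $S^{2n+1}$, the kernel $\langle x,y\rangle^J\langle y,x\rangle^K$ acts by a scalar on each $\mathcal H_{j,k}$. To find it, apply the kernel to $y_1^j\overline{y_2}^{\,k}$ and compute the spherical integral as a complex Gaussian integral. The scalar is $J!K!/(l!\,(h)_{j+k+l})$ if $(J,K)=(j+l,k+l)$ for some $l\ge0$, and zero otherwise. Now let $\re(a+a')<h$. Expand $(1-\varrho\langle x,y\rangle)^{-a}(1-\varrho\langle y,x\rangle)^{-a'}$ in binomial series and let $\varrho\uparrow1$. By Gauss's summation theorem, the limiting kernel acts on $\mathcal H_{j,k}$ by
\begin{equation}\label{FHC}
\sum_{l\ge0}\frac{(a)_{j+l}(a')_{k+l}}{l!\,(h)_{j+k+l}}=\frac{\Gamma(h)\,\Gamma(h-a-a')\,(a)_j(a')_k}{\Gamma(h-a'+j)\,\Gamma(h-a+k)}.
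\end{equation}
It remains to take $(a,a')=(\beta,\beta)$, $(\beta-1,\beta)$ and $(\beta,\beta-1)$.
\end{proof}

In the Euclidean case let $D_\pm=-\Delta$, where $\Delta$ is the Laplacian of $S^n$, and let $|\nabla w|$ have its usual meaning. In the Heisenberg case let $Z$ run over the vector fields $\overline{x_a}\,\partial_{x_b}-\overline{x_b}\,\partial_{x_a}$ with $a<b$. They are tangent to $\Sp$ and divergence free. Put
\[
P=-\sum\overline ZZ,\qquad \overline P=-\sum Z\overline Z,\qquad |\nabla w|^2=\sum\big(|Zw|^2+|\overline Zw|^2\big).
\]
Applying these operators to harmonic polynomials shows that $P=j(k+n)$ and $\overline P=k(j+n)$ on $\mathcal H_{j,k}$. We define
\[
D_+=\frac\alpha nP+\frac{\beta-1}n\overline P,\qquad D_-=\frac\alpha n\overline P+\frac{\beta-1}nP .
\]
In both cases the eigenvalues give the Poincar\'e inequality
\begin{equation}\label{poin}
n\Big\|w-\int w\Big\|_2^2\le\int|\nabla w|^2 .
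\end{equation}

\begin{lem}\label{res}
Suppose $\beta\ne1$ and put $\theta=s/(\beta-1)$. If $f$ is a polynomial, $u=T_sf$ and $w=W_\pm f$, then
\[
\alpha s\,(u-w)=\theta D_\pm w .
\]
\end{lem}

\begin{proof}
Let $c=\alpha(\beta-1)$. Then $c/b(j,k)=c+jk+\alpha j+(\beta-1)k$.

In the Euclidean case $\alpha+\beta-1=n-1$, so for $j=k=\ell$ this equals $c+\ell(\ell+n-1)$. In the Heisenberg case $\alpha+\beta-1=n$, so it equals
\[
c+\frac\alpha nj(k+n)+\frac{\beta-1}nk(j+n).
\]
Thus $(D_\pm+c)w=cu$ by Lemma \ref{eig}.
\end{proof}

\section{Maximising pairs and the second variation}\label{s3}

Let $p\le r<2$ and let $\rho=r/(r-1)$, so that $2<\rho\le q$. We write
\[
M=M_r=\|T_s\|_{L^r\to L^\rho},\qquad u^*=|u|^{\rho-2}\overline u .
\]
Note that $M\ge1$. We call $(f,g)$ a \emph{maximising pair} if $\|f\|_r=\|g\|_r=1$ and $\int g\,T_sf=M$. For such a pair, equality in H\"older's inequality gives
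\begin{equation}\label{EL}
T_sf=Mu,\quad T_sg=Mv,\quad g=u^*,\quad f=v^*,\quad \|u\|_\rho=\|v\|_\rho=1 .
\end{equation}
Consequently the finite complex measure
\[
d\pi=M^{-1}g(x)T_s(x,y)f(y)\,dx\,dy
\]
has the probability measures $|g|^r\,dx$ and $|f|^r\,dy$ as its marginals. We call the pair \emph{balanced} if
\[
\int\big(|f|^r+|g|^r\big)\,x\,dx=0 .
\]

\begin{lem}\label{bal}
If $p<r<2$, maximising pairs exist, and all of them are balanced. If $r=p$ and $(f,g)$ is a maximising pair, then $(f^\gamma,g^\gamma)$ is a balanced maximising pair for some $\gamma$.
\end{lem}

\begin{proof}
If $r>p$, then $\rho\re\beta<h$, so $T_s(x,\cdot)\in L^{\rho/2}$. By Young's inequality, $T_s:L^r\to L^\rho$ is a norm limit of operators with continuous kernels. It is therefore compact and attains its norm.

For a maximising pair, \eqref{inv} shows that $\|f^{\gamma_t}\|_r\|g^{\gamma_t}\|_r$ is smallest at $t=0$. We have
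\[
\|f^{\gamma_t}\|_r^r=\int|f|^r\big(J_{\gamma_t}\circ\gamma_t^{-1}\big)^{r/p-1}=1+t\Big(\frac rp-1\Big)\int|f|^r\,\omega\cdot x\,dx+O(t^2),
\]
and likewise for $g$. Hence the pair is balanced. The last assertion follows from \eqref{inv} and Hersch's lemma, applied to $|f|^p+|g|^p$.
\end{proof}

The next inequality results from multiplying $f$ and $g$ by exponentials of linear functions. The complex coefficient $\alpha$ is chosen because it gives equality for constant functions when $r=p$.

\begin{prop}\label{sv}
Let $(f,g)$ be a balanced maximising pair, and put
\begin{equation}\label{m}
m=1-\frac\alpha s\int(1-x\cdot y)\,d\pi=\int u^*\big(u-M^{-1}Wf\big).
\end{equation}
Then $\re(\alpha s\,m)\le(r-p)(\re\alpha)^2$.
\end{prop}

\begin{proof}
Fix a unit vector $\omega$ and let $L(x)=\omega\cdot x$. The definition of $M$, applied to $fe^{t\alpha L}$ and $ge^{t\alpha L}$ with $t$ real, gives
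\[
\log\Big|\int e^{t\alpha(L(x)+L(y))}d\pi\Big|\le\frac1r\log\int|f|^re^{tr(\re\alpha)L}+\frac1r\log\int|g|^re^{tr(\re\alpha)L}.
\]
Both sides vanish at $t=0$. So do their first derivatives, because the pair is balanced. We compare second derivatives and discard the non-positive terms coming from the squared means on the right. This gives
\[
\re\Big[\alpha^2\int\big(L(x)+L(y)\big)^2d\pi\Big]\le r(\re\alpha)^2\int\big(|f|^r+|g|^r\big)L^2 .
\]
Summing over an orthonormal basis of vectors $\omega$, we get
\[
\re\Big[\alpha^2\int(1+x\cdot y)\,d\pi\Big]\le r(\re\alpha)^2 .
\]
By \eqref{m}, the last integral equals $2-\frac s\alpha(1-m)=(h+sm)/\alpha$. The left side is therefore
\[
h\re\alpha+\re(\alpha s\,m)=p(\re\alpha)^2+\re(\alpha s\,m).\qedhere
\]
\end{proof}

\begin{lem}\label{red}
Suppose that $M_r\to1$ as $r\downarrow p$, and that every balanced maximising pair for $r=p$ consists of constants. Then the sharp inequality holds at $s$.
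\end{lem}

\begin{proof}
For bounded $f$, let $r\downarrow p$ in $\|T_sf\|_\rho\le M_r\|f\|_r$. This proves \eqref{sph}, by density. If equality holds with $f,g\ne0$, then suitable multiples of $f$ and $g$ form a maximising pair. By Lemma \ref{bal}, $f^\gamma$ and $g^\gamma$ are constant for some $\gamma$. The converse follows from \eqref{inv}.
\end{proof}

\section{The sharp inequality in the region $\mathcal R$}\label{s4}

\subsection{Dissipativity of the resolvent}
In this subsection $2\le\rho\le q$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and $s$.

If $w$ is a complex $C^1$ function and $X$ is a real or complex vector field, then
\begin{equation}\label{chain}
Xw^*=\frac\rho2|w|^{\rho-2}\Big(X\overline w+\Big(1-\frac2\rho\Big)\frac{\overline w}wXw\Big),
\end{equation}
with the obvious interpretation where $w=0$. Here $0\le1-2/\rho\le\sigma/h$. The following consequence is well known; compare \cite{LP,CM}.

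\begin{lem}\label{pt}
Let $\vartheta\in\C$ satisfy $\delta:=\re\vartheta-\frac\sigma h|\vartheta|>0$. Then, for real vector fields $X$ and for $a,b\in\C$,
\begin{align}
\re\big(\vartheta\,Xw\,Xw^*\big)&\ge\delta|w|^{\rho-2}|Xw|^2,\label{p1}\\
\re\big(\vartheta(a-b)(a^*-b^*)\big)&\ge4^{1-q}\delta|a-b|^\rho.\label{p2}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{p1} is immediate from \eqref{chain}. For \eqref{p2}, apply it to $w(t)=b+t(a-b)$ and integrate over $[0,1]$. We have $|w(t)|\ge|a-b|/4$ on a set of measure at least $1/2$, and the claim follows.
\end{proof}

\begin{lem}\label{reg}
Let $s\in\mathcal R$. Then $\beta\ne1$,
\begin{equation}\label{sect}
\re(\alpha s)>\frac\sigma h|\alpha s|,
\end{equation}
and every polynomial $w$ satisfies
\begin{equation}\label{diss}
\re\Big(\theta\int w^*D_\pm w\Big)\ge c\int|w|^{\rho-2}|\nabla w|^2 .
\end{equation}
\end{lem}

\begin{proof}
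Each of \eqref{RE} and \eqref{RH} forces $\sigma<h-2$, so $\re\beta>1$.

\emph{The Euclidean case.} Here $\theta=2s/(n-2-s)$, and \eqref{RE} says exactly that $\re\theta>\frac\sigma n|\theta|$. Integration by parts and \eqref{p1} give \eqref{diss}. Moreover,
\[
|\arg(\alpha s)|=|\arg s|+\arctan\frac{|\tau|}{n+\sigma}\le|\arg s|+\arctan\frac{|\tau|}{n-2-\sigma}=|\arg\theta|,
\]
which proves \eqref{sect}.

\emph{The Heisenberg case.} We integrate by parts and use \eqref{chain} and $\alpha+\beta-1=n$. This gives
\begin{multline*}
\theta\int w^*D_+w=\frac\theta n\sum\int\big(\alpha\,Zw\,\overline Zw^*+(\beta-1)\overline Zw\,Zw^*\big)\\
=\frac\rho{2n}\sum\int|w|^{\rho-2}\Big(\theta\alpha|Zw|^2+s|\overline Zw|^2+n\theta\Big(1-\frac2\rho\Big)\frac{\overline w}w\,Zw\,\overline Zw\Big).
\end{multline*}
The real part of the last bracket is at least
\[
\re(\theta\alpha)|Zw|^2+\sigma|\overline Zw|^2-\frac{n\sigma}h|\theta|\,|Zw|\,|\overline Zw| .
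\]
This quadratic form is positive definite if $4\re(\theta\alpha)>(n/h)^2\sigma|\theta|^2$. After multiplication by $|\beta-1|^2$, the condition becomes
\[
\re\big[s(h+s)(h-2-\overline s)\big]>(n/h)^2\sigma|s|^2 .
\]
The left side equals $(n^2-1)\sigma-2\sigma^2-2n\tau^2-\sigma|s|^2$. Condition \eqref{RH} can be written as
\begin{equation}\label{RH2}
2n\tau^2+2\sigma^2+2\sigma|s|^2<(n^2-1)\sigma ,
\end{equation}
so that left side exceeds $\sigma|s|^2$. Since $n<h$, this proves \eqref{diss} for $D_+$. Interchanging $Z$ and $\overline Z$ proves it for $D_-$.

For \eqref{sect}, put $\xi=\sigma/h$ and $\eta=|s|^2/h^2$. Multiplying \eqref{RH2} by $h/n$ gives $2h\tau^2+2\sigma|s|^2<h^2\sigma$, that is, $\tau^2/(h\sigma)<\frac12-\eta$. Hence
\begin{align*}
\re[s(h+s)]&=h\sigma\Big(1+\xi-\frac{\tau^2}{h\sigma}\Big)>h\sigma\Big(\frac12+\xi+\eta\Big)\\
&>h\sigma\sqrt{\eta(1+2\xi+\eta)}=\frac\sigma h|s(h+s)| .\qedhere
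\end{align*}
\end{proof}

We can now prove the estimate that replaces positive definiteness.

\begin{prop}\label{coer}
Let $s\in\mathcal R$, $2<\rho\le q$ and $r=\rho/(\rho-1)$. For every $f\in L^r$, the function $u=T_sf$ satisfies
\[
\Big\|u-\int u\Big\|_\rho^\rho\le C\re\Big(\alpha s\int u^*(u-Wf)\Big).
\]
\end{prop}

\begin{proof}
The operators $T_s$ and $W_\pm$ are bounded from $L^r$ to $L^\rho$, so we may assume that $f$ is a polynomial. It suffices to prove the inequality with $w=W_\pm f$ in place of $Wf$, and then to average. By Lemma \ref{res},
\[
\alpha s\int u^*(u-w)=\alpha s\int(u-w)(u^*-w^*)+\theta\int w^*D_\pm w .
\]
Using \eqref{sect}, \eqref{p2} and \eqref{diss}, we obtain
\begin{equation}\label{two}
\re\Big(\alpha s\int u^*(u-w)\Big)\ge c\|u-w\|_\rho^\rho+c\int|w|^{\rho-2}|\nabla w|^2 .
\end{equation}

Let $\Phi(a)=|a|^{\rho/2-1}a$, a bijection of $\C$. Inequality \eqref{p2}, with $\vartheta=1$ and exponent $\rho/2+1$, shows that $|a-b|^\rho\le C|\Phi(a)-\Phi(b)|^2$. Choose $a\in\C$ with $\Phi(a)=\int\Phi(w)$. Then \eqref{poin} gives
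\[
\|w-a\|_\rho^\rho\le C\int|\nabla\Phi(w)|^2\le C\int|w|^{\rho-2}|\nabla w|^2 .
\]
Thus the right side of \eqref{two} is at least $c\|u-a\|_\rho^\rho$. Finally, $\|u-\int u\|_\rho\le2\|u-a\|_\rho$.
\end{proof}

\subsection{The sharp inequality from dissipativity}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $(f,g)$ be a balanced maximising pair for some $p\le r<2$, with $u$ as in \eqref{EL}. Apply Proposition \ref{coer} to $f/M$ and combine it with Proposition \ref{sv}. This gives
\begin{equation}\label{key}
\Big\|u-\int u\Big\|_\rho^\rho\le C(r-p).
\end{equation}
For $r>p$, such a pair exists by Lemma \ref{bal}. Since $\|u\|_\rho=1$, inequality \eqref{key} shows that $|\int u|\to1$ as $r\downarrow p$. On the other hand,
\[
M_r\Big|\int u\Big|=\Big|\int T_sf\Big|=\Big|\int f\Big|\le1 .
\]
Hence $M_r\to1$.

For $r=p$, inequality \eqref{key} says that $u$ is constant. By \eqref{EL}, so are $g$, $v$ and $f$. The theorem now follows from Lemma \ref{red}.
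\end{proof}

\begin{rem}
The proof uses only the boundedness of $T_s$, and not the sharp inequalities for real order. By continuity, \eqref{main} also holds at the boundary points of $\mathcal R$ with $\sigma>0$.
\end{rem}

\section{Orders close to the real axis}\label{s5}

In this section we do use the sharp inequalities \eqref{lieb} and \eqref{fl}. By Lemmas \ref{bal} and \ref{red}, Theorem \ref{t2} is a consequence of the next result.

\begin{prop}
Let $0<s_0<h$. There is $\delta>0$ such that, whenever $|s-s_0|<\delta$ and $p\le r<p+\delta$, every balanced maximising pair consists of constants.
\end{prop}

\begin{proof}
Take any sequence of balanced maximising pairs $(f,g)$ with $s\to s_0$, $r\ge p$ and $r-p\to0$. We suppress the index, and we show that the pairs are eventually constant. The exponent $\rho$ tends to $q_0=2h/(h-s_0)>2$.

\emph{Step 1: $|f|$ and $|g|$ have means close to $1$.}
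Put $F=|f|$, $G=|g|$ and $[F,G]=\int G\,T_\sigma F$. By Lemma \ref{eig} this is an inner product. By \eqref{sph} at the real order $\sigma$, we have $[F,F]\le1$ and $[G,G]\le1$. Also $|T_s(x,y)|=\Theta\,T_\sigma(x,y)$, where $\Theta=A(\sigma)/|A(s)|\to1$. Therefore
\[
1\le M\le\Theta[F,G]\le\Theta .
\]
It follows that $M$, $[F,G]$, $[F,F]$ and $[G,G]$ all tend to $1$, and that $[F-G,F-G]\to0$.

The measure $\pi$ has mass $1$ and total variation $\|\pi\|=\Theta[F,G]/M\to1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tv}
\big\|\pi-|\pi|\big\|^2\le2\|\pi\|\big(\|\pi\|-1\big)\to0 .
\end{equation}

Let $B=\frac12(B_++B_-)$ be the multiplier of Lemma \ref{eig} for the real order $\sigma$. Along the sequence, $B$ is uniformly bounded. It equals $1$ on constants. On all other spherical harmonics it is at most $(h+\sigma)/(h+\sigma+2)$, because $0<\beta<\alpha$ for real order. Replacing $\pi$ by $|\pi|$ in \eqref{m}, we obtain
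\[
m=1-[BF,G]+o(1)=[(1-B)F,F]+o(1).
\]
Since $\alpha s$ tends to a positive number, Proposition \ref{sv} gives $[(1-B)F,F]\le o(1)$. Hence
\[
[F,F]-\Big(\int F\Big)^2\to0,
\]
and so $\int F\to1$. In the same way, $\int G\to1$.

\emph{Step 2: convergence to constants.}
Write $T_s(x,y)=|T_s(x,y)|e^{i\psi(x,y)}$. The moduli are uniformly bounded below, and $e^{i\psi}\to1$ almost everywhere. By \eqref{tv},
\[
\iint\big|g(x)f(y)e^{i\psi(x,y)}-G(x)F(y)\big|\,dx\,dy\to0 .
\]
H\"older's inequality allows us to drop the factor $e^{i\psi}$. Therefore $\int f\int g\to1$.

Multiply $f$ by a unimodular constant and $g$ by its inverse so that $\int f>0$. Then $\int f\to1$ and $\int g\to1$. Clarkson's inequality gives $\|f-1\|_r+\|g-1\|_r\to0$. Write $u=1+a$ and $v=1+b$. By \eqref{EL},
\[
\eta:=\|a\|_\rho+\|b\|_\rho+(M-1)\to0 .
\]

\emph{Step 3: linearisation.}
Suppose that $\eta>0$ along a subsequence. Let $Kb=(\rho-1)\re b-i\im b$. For every $\varepsilon>0$ we have
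\[
|(1+b)^*-1-Kb|\le\varepsilon|b|+C_\varepsilon|b|^{\rho-1},
\]
so the left side is $o(\eta)$ in $L^r$. Equations \eqref{EL} then give, with errors measured in $L^\rho$,
\begin{equation}\label{lin}
a+(M-1)=T_sKb+o(\eta),\qquad b+(M-1)=T_sKa+o(\eta).
\end{equation}
Since $\|T_sKb\|_\rho\le C\|b\|_r\le C\|b\|_2$, and similarly for $a$, it follows that
\begin{equation}\label{eta}
\eta\le C\big(\|a\|_2+\|b\|_2+M-1\big)+o(\eta).
\end{equation}

Write $a=a_1+ia_2$ and $b=b_1+ib_2$. We have $\|u\|_\rho=\|v\|_\rho=1$, the pair is balanced, and $\int u>0$. Expanding $|1+a|^\rho$ and $|1+b|^\rho$, we find
\begin{equation}\label{con}
\int a_1,\quad\int b_1,\quad\int(a_1+b_1)\,x\,dx\quad\text{are }o(\eta),\qquad \int a_2=0 .
\end{equation}
Integrating \eqref{lin} now shows that $M-1$ and $\int b_2$ are also $o(\eta)$.

The operators $T_s$ converge to $T=T_{s_0}$ in the operator norm of $L^2$, by Schur's test. Let $\kappa_0=(h-s_0)/(h+s_0)=1/(q_0-1)$. Then \eqref{lin} yields, in $L^2$,
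\[
(1\mp\kappa_0^{-1}T)(a_1\pm b_1)=o(\eta),\qquad(1\pm T)(a_2\pm b_2)=o(\eta).
\]
By Lemma \ref{eig}, $T=\kappa_0$ on linear functions. On harmonics of total degree at least two,
\[
0<T\le\kappa_0\,\frac{h+2-s_0}{h+2+s_0}.
\]
Thus the four operators above are boundedly invertible on functions of mean zero. The only exception is $1-\kappa_0^{-1}T$ on linear functions, and that component is controlled by \eqref{con}. We conclude that $\|a\|_2+\|b\|_2=o(\eta)$, which contradicts \eqref{eta}.

Hence $\eta=0$ eventually, and then $f=g=1$.
\end{proof}

\section{The circle $|s|=h$ and the Ornstein--Uhlenbeck operator}\label{s6}

\subsection{Loss of stability}
The criterion \eqref{weis} below is the local condition of Weissler \cite{W}, applied to each eigenvalue of $T_s$.

\begin{proof}[Proof of Theorem \ref{t3}]
On the sphere, the pair $(f_s,f_s)$ becomes a pair of constants. For bounded complex functions $\phi$ and $\psi$, consider
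\[
\mathcal F(\varepsilon)=\log\Big|\int e^{\varepsilon\psi}\,T_se^{\varepsilon\phi}\Big|-\log\big(\|e^{\varepsilon\phi}\|_p\|e^{\varepsilon\psi}\|_p\big).
\]
Adding constants to $\phi$ and $\psi$ does not change $\mathcal F$, so we assume that they have mean zero. Choose a real orthonormal basis of eigenfunctions $Y$ of $T_s$ in the space of functions of mean zero, with eigenvalues $\lambda_Y$. This is possible because the eigenvalues on $\mathcal H_{j,k}$ and $\mathcal H_{k,j}$ agree. Write $(\phi\pm\psi)/2=\sum c_{\pm,Y}Y$. Taylor expansion gives
\[
\mathcal F(\varepsilon)=\varepsilon^2\sum_\pm\sum_Y\Big(\re\big[(1\pm\lambda_Y)c_{\pm,Y}^2\big]-p(\re c_{\pm,Y})^2\Big)+O(\varepsilon^3).
\]

By Lemma \ref{eig}, each eigenvalue is a finite Blaschke product
\[
\lambda(s)=\prod_i\frac{a_i-s}{a_i+s},\qquad a_1=h,\quad a_i\ge h .
\]
In particular $|\lambda|<1$. If $\re\vartheta>0$, the maximum of $\re(\vartheta c^2)$ over the line $\re c=1$ is $1/\re(1/\vartheta)$. Since $2/p-1=\sigma/h$, the term with index $(\pm,Y)$ is non-positive for all $c$ if and only if
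\begin{equation}\label{weis}
\re R_\pm(s)\ge\frac\sigma h,\qquad\text{where }R_\pm=\frac{1\mp\lambda}{1\pm\lambda}.
\end{equation}
That term is negative definite if and only if this inequality is strict.

For linear $Y$ we have $\lambda=\kappa$, so $R_+=s/h$ and $R_-=h/s$. If $|s|>h$, then $\re R_-<\sigma/h$. Hence $\mathcal F(\varepsilon)>0$ for suitable $\phi=-\psi=cY$ and small $\varepsilon\ne0$. This proves (2).

Now let $|s|\le h$, and let $R$ be any of the functions $R_\pm$. It is a real, odd, rational function with positive real part in the right half plane, and $R(h)=1$. Its poles are therefore simple, lie on the imaginary axis or at infinity, and have positive residues. Thus
\[
R(s)=c_\infty s+\sum_i\frac{c_is}{s^2+t_i^2},\qquad c_\infty\ge0,\quad c_i>0,\quad t_i\ge0 .
\]
For each $t\ge0$ we have
\[
\re\frac s{s^2+t^2}=\frac{\sigma(|s|^2+t^2)}{|s^2+t^2|^2}\ge\frac\sigma{|s|^2+t^2}\ge\frac\sigma h\cdot\frac h{h^2+t^2}.
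\]
Hence $\re R(s)\ge\frac\sigma hR(h)=\sigma/h$.

If $|s|<h$, this inequality is strict unless $R(s)=s/h$. That happens only for the sign $+$ and linear $Y$, and the corresponding term vanishes exactly when $c\in\R\alpha$. These are the directions $\phi=\psi=\alpha\,\omega\cdot x$ with $\omega$ a real vector, which are tangent to the family $J_\gamma^{\alpha/h}$. This proves (1).
\end{proof}

\subsection{The Gaussian limit}
Let $N=\frac12(-\Delta+2y\cdot\nabla)$ be the Ornstein--Uhlenbeck operator on $\R^k$, with the Gaussian measure $d\mu=\pi^{-k/2}e^{-|y|^2}dy$. Its eigenvalues are $0,1,2,\dots$. The following argument is of the kind used in \cite{B1,B2}.

\begin{prop}\label{gauss}
Fix $\zeta$ with $0<\re\zeta<1$. Put $p=2/(1+\re\zeta)$, $q=p/(p-1)$ and $\kappa=(1-\zeta)/(1+\zeta)$. If \eqref{main} holds on $\R^n$ at $s=n\zeta$ for infinitely many $n$, then
\[
\|\kappa^NF\|_{L^q(\mu)}\le\|F\|_{L^p(\mu)}
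\]
for all polynomials $F$ on $\R^k$.
\end{prop}

\begin{proof}
Regard $F$ as a function on $S^n$ by setting $y=\sqrt{n/2}\,(x_1,\dots,x_k)$. The law of $y$ converges to $\mu$, together with all its moments. Let $E=y\cdot\nabla$. On polynomials in $y$, the operator $-\Delta_{S^n}/n$ acts as $N+(E^2-E)/n$. So its spectral projections on polynomials of bounded degree converge to those of $N$. Since $(\beta)_\ell/(\alpha)_\ell\to\kappa^\ell$, we have $T_sF\to\kappa^NF$ coefficientwise. It remains to pass to the limit in \eqref{sph}.
\end{proof}

The conclusion of Proposition \ref{gauss} is known for $|\zeta|\le1$ \cite{W,E}, and we include it only to explain the conjecture. For real $\zeta$ we have $\kappa=p-1$, and the conclusion is Nelson's theorem for dual exponents. For $|\zeta|=1$ we have $\kappa=\pm i\sqrt{p-1}$, and it is Beckner's form of the sharp Hausdorff--Young inequality. Thus \eqref{main} on the circle $|s|=h$ would be a conformally invariant counterpart of the latter.

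\begin{rem}
On the circle $|s|=h$, equality holds in \eqref{weis} for $R_-$ in total degree two as well as in degree one. Indeed, in degree two $R_-=(a_1a_2+s^2)/((a_1+a_2)s)$ with $a_1=h$. These new null directions correspond to the complex translates and the anisotropic Gaussians among the extremals of the Hausdorff--Young inequality. A proof of \eqref{main} up to the circle has to control terms beyond the second order in these directions, and the method of Section \ref{s4} does not do so.
\end{rem}

\begin{thebibliography}{CLZ}

\bibitem[B1]{B1} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem[B2]{B2} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem[CD]{CD} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, arXiv:1611.00653.

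\bibitem[CL]{CL} E. A. Carlen and M. Loss, \emph{Extremals of functionals with competing symmetries}, J. Funct. Anal. 88 (1990), 437--456.

\bibitem[CY]{CY} S.-Y. A. Chang and P. C. Yang, \emph{Extremal metrics of zeta function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem[CLZ]{CLZ} M. Christ, H. Liu and A. Zhang, \emph{Sharp Hardy--Littlewood--Sobolev inequalities on quaternionic Heisenberg groups}, Nonlinear Anal. 130 (2016), 361--395.

\bibitem[CM]{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005), 1067--1100.

\bibitem[E]{E} J. B. Epperson, \emph{The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel}, J. Funct. Anal. 87 (1989), 1--30.

\bibitem[FL1]{FL} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012), 349--381.

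\bibitem[FL2]{FL2} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, arXiv:1010.5821.

\bibitem[GMT]{GMT} P. Ganguly, R. Manna and S. Thangavelu, \emph{An extension problem, trace Hardy and Hardy's inequalities for Ornstein--Uhlenbeck operator}, arXiv preprint, 2020.

\bibitem[HW]{HW} F. Hang and X. Wang, \emph{A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group}, arXiv:2211.10301.

\bibitem[H]{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem[JL]{JL} D. Jerison and J. M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem[L1]{L1} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

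\bibitem[L2]{L2} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

\bibitem[LP]{LP} V. A. Liskevich and M. A. Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. 123 (1995), 1097--1104.

\bibitem[N]{N} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem[RT]{RT} L. Roncal and S. Thangavelu, \emph{Hardy's inequality for fractional powers of the sublaplacian on the Heisenberg group}, Adv. Math. 302 (2016), 106--158.

\bibitem[W]{W} F. B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. 32 (1979), 102--121.

\bibitem[Y]{Y} Q. Yang, \emph{Sharp fractional Sobolev and related inequalities on H-type groups}, arXiv:2406.16278.

\end{thebibliography}

\end{document}
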